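\documentclass[journal, onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{indef}{Informal Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{Myopic Antennas and the Scaling of Transport Capacity in Wireless Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie and Kumar asked how fast the transport capacity of an $n$-node Gaussian network can grow when each node has fixed power, the nodes are at least unit distance apart, and amplitudes decay with distance as $\rho^{-\delta}$. We find the growth exponent for every $\delta>1/2$, on the line ($d=1$) and in the plane ($d=2$). In their original model, where all phases are zero, it is $\max\{1,3/(2\delta)\}$. With arbitrary fixed phases it is $3/(2\delta)$ for $\delta\le1$ and $\max\{1,3/2-(\delta-1)/d\}$ for $\delta\ge1$. Linear scaling in the plane therefore begins at $\delta=3/2$ in the first model and at $\delta=2$ in the second. Our bounds agree within a factor $O(\log n)$, and in the plane within a constant factor except at the break points of the exponent. The main construction uses myopic decode-forward to make a large group of nodes transmit and receive as one antenna. We also show that zero-phase networks of area $A\ge n$ obey the Gupta--Kumar bound $O(\sqrt{An})$ for every $\delta>0$, every placement, and every coding strategy.
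\end{abstract}

\begin{IEEEkeywords}
Beamforming, cut-set bound, myopic coding, scaling laws, transport capacity.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Transport Capacity}
The capacity region of a large wireless network is out of reach, so it is usual to summarize it by one number. The \emph{transport capacity} \cite{gk00} is the largest achievable sum of rate times distance over all source-destination pairs. Gupta and Kumar \cite{gk00} showed that $n$ nodes in area $A$ can carry on the order of $\sqrt{An}$ bit-meters per second in a model where packets are relayed hop by hop. Xie and Kumar \cite{xk04} asked what happens when all coding strategies are allowed. In their model the nodes are placed freely subject to a minimum separation, and the gain over distance $\rho$ is $\rho^{-\delta}$. Fixed phases were added in \cite{xk06}. We study these two models with a power constraint at each node.

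\subsection{Linear Scaling}
Links between neighbors already give a transport capacity of order $n$. If attenuation is strong, no strategy gives more. For zero phases this was proved in \cite{xk04} for $\delta>3$ in the plane and $\delta>2$ on the line. In \cite{xk06} the conditions became $\delta>5/2$ and $\delta>3/2$, for arbitrary phases. Further conditions under various fading assumptions appear in \cite{jvk04,ajv06,xk06}. None of the planar ones reaches below $\delta=2$.

Smaller exponents have been studied for nodes spread at constant density. The zero-phase case is treated in \cite{lt05,olp07}, where the planar upper bounds exceed the multi-hop rate by a power of $n$. A bound within logarithmic factors of that rate is proved in \cite{fmm09} for a different channel, derived from the wave equation.

\subsection{Superlinear Scaling}
If attenuation is weak, cooperation helps. For $1/2<\delta<1$, coherent decode-forward on a suitable line network attains order $n^{\theta}$ for every $\theta<1/\delta$ \cite{xk04}. For random planar placements with independent, fast-varying phases, hierarchical cooperation \cite{olt07} attains $n^{5/2-\delta-\epsilon}$ bit-meters per channel use when $1\le\delta<3/2$. The matching converse in \cite{olt07} depends on the randomness of the phases.

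For fixed phases and free placement, these results leave a wide interval in which it is not known whether the scaling is linear. With zero phases in the plane, for example, they decide no value of $\delta$ between $1$ and $2$. They also do not give the best growth rate where it is superlinear.

\subsection{Myopic Coding}
In the myopic coding of Ong and Motani \cite{om08}, a node cooperates with a few neighbors and regards all other transmissions as noise. They showed that the rate along a chain of relays stays bounded away from zero however long the chain is, because the interference from outside a node's view forms a convergent series \cite[Theorem 5]{om08}. Bounded interference also underlies the multi-hop schemes of \cite{gk00,xk04}.

We use this principle to run an antenna array. Myopic links let a group of any size share a symbol and add up its observations at little cost per node. The principle is then applied a second time, between groups.

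\subsection{Contributions}
Two questions guide the paper:
\begin{itemize}
\item For which $\delta$ is the transport capacity of every network at most linear in $n$?
\item How fast can it grow for the remaining $\delta$?
\end{itemize}
Our answers are the following.
\begin{itemize}
\item With zero phases, the growth exponent is $\max\{1,3/(2\delta)\}$ in both dimensions (Theorem~\ref{thm:zero}). This enlarges both the linear and the superlinear range until they meet, and it raises the exponent $1/\delta$ of \cite{xk04} to its optimal value.
\item Zero-phase networks of area $A\ge n$ have transport capacity $O(\sqrt{An})$ for every $\delta>0$. For $1<\delta<3/2$ we find the exact order in $n$ and $A$ jointly (Theorem~\ref{thm:area}).
\item With arbitrary phases, we again find the exponent for all $\delta>1/2$. In dimension $d$ it reaches one at $\delta=1+d/2$ (Theorem~\ref{thm:arb}).
\end{itemize}

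\subsection{Paper Outline}
Section~\ref{sec:ant} sets up the model and constructs myopic antennas. Section~\ref{sec:zero} treats zero phases and Section~\ref{sec:arb} arbitrary phases. Section~\ref{sec:con} concludes. The longer proofs of lemmas are in the appendices.

\section{Myopic Antennas}\label{sec:ant}

\subsection{What is a Myopic Antenna?}
\begin{indef}
A myopic antenna is a group of nodes that all send the same symbol and all learn the sum of what they receive, coordinating only through links between nearest neighbors.
\end{indef}

Consider two such groups of $m$ nodes at distance $L$. Coherent transmission multiplies the received power by $m^2$. Adding $m$ observations with independent noises multiplies the signal-to-noise ratio by a further $m$. The link thus has signal-to-noise ratio of order $m^3L^{-2\delta}$, and its range is $m^{3/(2\delta)}$. This exceeds the length of a chain of $m$ nodes when $\delta<3/2$.

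The pattern of local sharing, long-range transmission, and local collection is that of \cite{olt07}. Here a group needs only the sum of its observations, and a sum can be formed inside the network \cite{gir05}. For this reason links of constant rate suffice.

\subsection{Channel Model}
The nodes occupy points $z_i\in\R^d$, $d\in\{1,2\}$, with distances $\rho_{ij}=|z_i-z_j|\ge1$. At time $t$, node $j$ receives
\begin{equation}\label{eq:model}
Y_j(t)=\sum_{i\ne j}h_{ji}X_i(t)+Z_j(t),\qquad h_{ji}=\rho_{ij}^{-\delta}\exp(\mathrm{i}\theta_{ij}).
\end{equation}
The phases $\theta_{ij}=\theta_{ji}$ are fixed and known everywhere. The real and imaginary parts of all noises are independent $\mathcal N(0,1)$ variables. We put $H=(h_{ji})$, with zero diagonal. The power path loss exponent is $2\delta$.

The network is \emph{zero-phase} if every $\theta_{ij}=0$. Our zero-phase schemes use only real signals, so those results also hold for the real channel of \cite{xk04}.

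\subsection{Notation and Definitions}
Each ordered pair $(i,j)$ has an independent uniform message of rate $R_{ij}$ nats per channel use. The input $X_i(t)$ is a function of the messages of node $i$ and of its past outputs. The time average of $|X_i(t)|^2$ is at most $P$. A rate vector is achievable if the probability that some message is decoded wrongly can be made arbitrarily small.

\begin{defn}
The transport capacity of a network is $C_T=\sup\sum_{i,j}R_{ij}\rho_{ij}$, over achievable rate vectors. We write $T^0_d(n)$ for the supremum of $C_T$ over zero-phase networks of at most $n$ nodes in $\R^d$, and $T^*_d(n)$ for the supremum when the phases are also free.
\end{defn}

For $\delta<1/2$ both suprema are infinite, as two distant nodes show. Throughout, $n\ge4$. The letters $c$ and $C$ denote positive constants that depend only on $d,\delta,P$ and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We set
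\begin{equation}
\Lambda=\ln n\ \text{ if } d=1,\qquad \Lambda=1\ \text{ if } d=2 .
\end{equation}
For nodes in $\Z^d$, a \emph{link} is an ordered pair of nodes at distance one. A \emph{group} is a translate in $\Z^d$ of $\{0,\dots,\ell-1\}^d$, where $\ell$ is a power of two. It has $m=\ell^d$ nodes.

\subsection{Operating a Myopic Antenna}
The first lemma is the one-hop version of the large-network argument of \cite{om08}, stated for grids.

\begin{lem}\label{lem:link}
Let $2\delta>d$ and let the nodes lie in $\Z^d$. For any phases, all links can operate simultaneously at a rate $R_0=R_0(d,\delta,P)>0$, using random codebooks of power $P/2$. The data on different links may be dependent.
\end{lem}
\begin{IEEEproof}
Divide time equally among the $2d$ directions. Give each link an independent codebook with i.i.d.\ $\mathcal N(0,P/2)$ entries. A receiver removes the phase of its link and keeps the real part. Whatever the data are, the other codewords add i.i.d.\ Gaussian interference, independent of the desired codebook. Its variance is at most $PS/2$, where
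\begin{equation}\label{eq:S}
S=\sum_{a\in\Z^d\setminus\{0\}}|a|_\infty^{-2\delta}<\infty .
\end{equation}
Any $R_0<\frac1{4d}\ln\big(1+\frac{P}{2+PS}\big)$ is therefore reliable.
\end{IEEEproof}

The next lemma shows how a group adds its observations over error-free links.

\begin{lem}\label{lem:sum}
Consider disjoint groups of size $m$. Let node $j$ hold a real random variable $y_j$, and suppose that
\begin{equation}\label{eq:V}
\E\Big(\sum_{j\in J}y_j\Big)^2\le V|J|\quad\text{for every subset $J$ of a group.}
\end{equation}
There is a randomized protocol after which all nodes of each group $G$ know a common integer $v_G$, with these properties.
\begin{itemize}
\item Conditioned on all variables generated before the protocol, the $v_G$ are independent, with means $m^{-1/2}\sum_{j\in G}y_j$ and variances at most $1/2$.
\item The expected number of bits on each link is at most $C_V\Lambda$, where $C_V$ depends only on $V$.
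\end{itemize}
\end{lem}

Appendix~\ref{app:sum} gives the protocol. Note that $\E v_G^2\le V+1/2$.

We describe each scheme by a single \emph{round}. In a round, each source $a$ draws an independent uniform sign $u_a\in\{\pm1\}$. The nodes then perform finitely many steps. A step is either a transfer of bits over links or a \emph{beam slot}, which is one use of \eqref{eq:model} with real uncoded inputs. At the end, the destination of $a$ holds a real number $w_a$.

\begin{lem}\label{lem:round}
Suppose that a round has at most four beam slots, whose inputs have second moments at most $C_0$. Suppose that it uses no links, or that Lemma~\ref{lem:link} applies and each link carries at most $C_0\Lambda$ bits on average. If
\begin{equation}\label{eq:corr}
0<\E w_a^2\le C_0\,(\E u_aw_a)^2\quad\text{for every source } a,
\end{equation}
then all sources can simultaneously achieve rate $c_0/\Lambda$, where $c_0>0$ depends only on $C_0,d,\delta,P$.
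\end{lem}

This is proved in Appendix~\ref{app:round}.

\section{Networks with Zero Phases}\label{sec:zero}

\begin{thm}\label{thm:zero}
Let $\delta>1/2$, $d\in\{1,2\}$, and $\beta_0=\max\{1,3/(2\delta)\}$. Then
\begin{equation}
c\,n^{\beta_0}/\Lambda\le T_d^0(n)\le C\,n^{\beta_0},
\end{equation}
except that the upper bound is $Cn\ln n$ at $\delta=3/2$. For $\delta\ge3/2$ the factor $\Lambda$ can be dropped. The upper bounds hold for any distinct node positions, with no minimum separation.
\end{thm}

\subsection{Achievable Rates}
For $\delta\ge3/2$, place the nodes at consecutive integers on a line. Lemma~\ref{lem:link} gives $C_T\ge(n-1)R_0$. Two cases remain.

\subsubsection{The range $d/2<\delta<3/2$}
Fix a group size $m=\ell^d$ and put $L=\lceil m^{3/(2\delta)}\rceil\ge\ell$. Let $\mathcal A\subset\Z^d$ be a finite set partitioned into pairs $\{a,a+e_1\}$, where $e_1$ is the first unit vector. For each $a\in\mathcal A$, place a group $G_a=2La+\{0,\dots,\ell-1\}^d$. In each pair, $G_a$ transmits and $G_{a+e_1}$ receives. The source is the node $2La$ and its destination is $2L(a+e_1)$. For $i\in G_a$ and $j\in G_b$ with $a\ne b$,
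\begin{equation}\label{eq:dist}
L|a-b|_\infty\le\rho_{ij}\le5L|a-b|_\infty .
\end{equation}
A round has three parts.
\begin{itemize}
\item Each source passes $u_a$ along a spanning tree of its group.
\item In one beam slot, every node of each transmitting group $G_a$ sends $u_a$.
\item Each receiving group applies Lemma~\ref{lem:sum} to $y_j=\operatorname{Re}Y_j$. The result in $G_{a+e_1}$ is $w_a$.
\end{itemize}

We check \eqref{eq:V}. For $J$ inside a receiving group $G_b$, the coefficient of $u_a$ in $\sum_{j\in J}y_j$ is positive and at most
\[
|J|\,mL^{-\delta}|a-b|_\infty^{-\delta}\le |J|\,m^{-1/2}|a-b|_\infty^{-\delta}\le|J|^{1/2}|a-b|_\infty^{-\delta}.
\]
The signs and noises are independent, so \eqref{eq:V} holds with $V=S+1$. Thus the series \eqref{eq:S} also bounds the interference between groups. We get $\E w_a^2\le S+3/2$, and by \eqref{eq:dist},
\[
\E u_aw_a=m^{-1/2}\sum_{i\in G_a}\sum_{j\in G_{a+e_1}}\rho_{ij}^{-\delta}\ge m^{3/2}(5L)^{-\delta}\ge10^{-\delta}.
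\]
Lemma~\ref{lem:round} now gives, with $|\mathcal A|m$ nodes,
\begin{equation}\label{eq:ach}
C_T\ge c\,|\mathcal A|\,m^{3/(2\delta)}/\Lambda .
\end{equation}
Take $|\mathcal A|=2$ and the largest group size $m\le n/2$ to obtain the lower bound of Theorem~\ref{thm:zero}.

\subsubsection{The range $\delta\le1$ in the plane}
Here \eqref{eq:S} diverges, but the channel can form the sums itself. We use amplify-forward through clusters, in the spirit of \cite{gv05,hl15}. Let $m=\ell^2$ be the largest group size with $3m+2\le n$; we may assume that $n$ is large. Place a source, three groups $G_1,G_2,G_3$, and a destination along a line in this order. Make all distances between $G_2$ and $G_3$ of order $m^{3/(2\delta)}$, and all distances in each of the other three hops of order $\ell$. The gains are then of order $m^{-3/2}$ and $\gamma=\ell^{-\delta}$ respectively, and $m^{-1/2}\le\gamma\le1$.

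A round consists of four beam slots, and receivers keep real parts.
\begin{itemize}
\item The source sends $u$. The nodes of $G_1$ receive it with coefficients $\asymp\gamma$, in independent unit noises.
\item $G_1$ forwards what it received. A node of $G_2$ gets coefficient $\asymp m\gamma^2$, and noise of standard deviation at most $C(\gamma\sqrt m+1)\le Cm\gamma^2$.
\item $G_2$ divides by $m\gamma^2$ and forwards. A node of $G_3$ gets coefficient $\asymp m^{-1/2}$, forwarded noise of standard deviation at most $Cm^{-1/2}$, and its own independent unit noise.
\item $G_3$ forwards. The destination gets coefficient $\asymp\gamma\sqrt m$, and noise of standard deviation at most $C(\gamma\sqrt m+1)\le C\gamma\sqrt m$.
\end{itemize}
All inputs have bounded second moments, and \eqref{eq:corr} holds. Lemma~\ref{lem:round} gives a constant rate over a distance of order $n^{3/(2\delta)}$.

\subsection{Upper Bounds}
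For a matrix $B$, let $\Phi(B)=\ln\det(I+BB^*)$, and let $\|B\|_2$ be its Frobenius norm. Let $e$ range over the $2d$ signed coordinate vectors. For $\tau\in\R$, let $B^{e,\tau}$ keep the entry $(j,i)$ of $B$ if $\langle e,z_i\rangle<\tau\le\langle e,z_j\rangle$, and replace it by zero otherwise. Put
\[
r=n^{3/(2\delta)} .
\]
The following lemma holds for any phases and any distinct positions.

\begin{lem}\label{lem:cut}
For every achievable rate vector there is a matrix $F$, with rows of norm at most $\sqrt P$, such that
\begin{equation}\label{eq:sweep}
\sum_{i,j}R_{ij}\rho_{ij}\le\sum_e\int_\R\Phi(H^{e,\tau}F)\,d\tau .
\end{equation}
Suppose further that $\delta>1/2$ and $H=\bar H+\tilde H$, where $|\tilde h_{ji}|\le\rho_{ij}^{-\delta}$, and $\tilde h_{ji}=0$ unless $\rho_{ij}\ge r/2$. Then
\begin{equation}\label{eq:near}
\sum_{i,j}R_{ij}\rho_{ij}\le Cr+2\sum_e\int_\R\Phi(\bar H^{e,\tau}F)\,d\tau .
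\end{equation}
\end{lem}
\begin{IEEEproof}
The cut-set bound \cite[Theorem 15.10.1]{ct06} provides an input distribution with $\E|X_i|^2\le P$ under which the total rate leaving each node set $\Omega$ is at most $I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c})$. Write $\E XX^*=FF^*$ and take $\Omega=\{i:\langle e,z_i\rangle<\tau\}$. By the Gaussian maximum entropy bound, the mutual information is at most $\Phi(H^{e,\tau}F)$. On integrating over $\tau$ and summing over $e$, the rate $R_{ij}$ receives weight $|z_i-z_j|_1\ge\rho_{ij}$. This proves \eqref{eq:sweep}.

Next, $(B_1+B_2)(B_1+B_2)^*\preceq2B_1B_1^*+2B_2B_2^*$. Also $\ln\det(I+K_1+K_2)\le\ln\det(I+K_1)+\operatorname{tr}K_2$ for $K_1,K_2\succeq0$. Hence $\Phi(B_1+B_2)\le2\Phi(B_1)+2\|B_2\|_2^2$. The entry $(j,i)$ is kept for a set of $\tau$ of length at most $\rho_{ij}$, so
\[
\int\|\tilde H^{e,\tau}F\|_2^2\,d\tau\le nP\sum_{i,j:\,\rho_{ij}\ge r/2}\rho_{ij}^{1-2\delta}\le Pn^3(r/2)^{1-2\delta}\le Cr .
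\]
This proves \eqref{eq:near}.
\end{IEEEproof}

For zero phases we split $H$ by distance. Fix a smooth function $\chi:\R^d\to[0,1]$ that equals $1$ for $|z|\le1/2$ and $0$ for $|z|\ge1$. The function $g(z)=|z|^{-\delta}(\chi(z)-\chi(2z))$, with $g(0)=0$, is smooth and vanishes unless $1/4\le|z|\le1$. For $L\in2^{\Z}$, let $H_L$ have entries $L^{-\delta}g((z_j-z_i)/L)$. By telescoping, for $L_0\in2^\Z$ and $i\ne j$,
\begin{equation}\label{eq:tele}
\sum_{L\le L_0}(H_L)_{ji}=\rho_{ij}^{-\delta}\chi\big((z_j-z_i)/L_0\big),\qquad\text{and}\qquad \sum_LH_L=H .
\end{equation}
Only finitely many $H_L$ are nonzero.

Tile $\R^d$ by half-open cubes $Q$ of side $L$. Let $Q^+$ be the union of $Q$ and its neighbors, a cube of side $3L$, and let $N_Q$ count the nodes in $Q^+$. With $q=\min\{1/2,1/\delta\}$, define
\begin{equation}
\psi(x)=\min\{x,x^q\},\qquad b_L=L\sum_Q\psi\big(N_QL^{-2\delta/3}\big).
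\end{equation}

\begin{lem}\label{lem:scale}
Let $\delta>0$ and let $\bar H=\sum_{L\in\mathcal L}H_L$ for some $\mathcal L\subseteq2^\Z$. For every $e$ and every $F$ with rows of norm at most $\sqrt P$,
\[
\int_\R\Phi(\bar H^{e,\tau}F)\,d\tau\le C\sum_{L\in\mathcal L}b_L .
\]
\end{lem}

The proof is in Appendix~\ref{app:scale}. It uses the fact, familiar from the fast multipole method \cite{gr87}, that a smooth kernel has nearly bounded rank at each scale and location. Degrees of freedom were used to bound network capacity in \cite{lt05,olp07,fmm09}. Lemma~\ref{lem:scale} charges each degree of freedom at most the cube root of its signal-to-noise ratio $N_Q^3L^{-2\delta}$. This charge is linear in the number of nodes, so it can be summed over any placement.

We now finish the proof of Theorem~\ref{thm:zero}. At each scale, $\sum_QN_Q\le3^dn$. The bounds $\psi(x)\le x$ and $\psi(x)\le x^q$, with $N_Q^q\le N_Q$ and $\delta q\le1$, give respectively
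\begin{subequations}
\begin{align}
b_L&\le Cn\,L^{1-2\delta/3}&&\text{for all } L,\label{eq:b1}\\
b_L&\le Cn\,L^{1/3}&&\text{for } L\le1.\label{eq:b2}
\end{align}
\end{subequations}
Let $L_0$ be the power of two in $[r,2r)$ and let $\bar H=\sum_{L\le L_0}H_L$. By \eqref{eq:tele}, the remainder $H-\bar H$ meets the conditions of Lemma~\ref{lem:cut}. Therefore
\begin{equation}
C_T\le Cr+Cn+Cn\sum_{1<L\le L_0}L^{1-2\delta/3}.
\end{equation}
The sum over powers of two is bounded if $\delta>3/2$, and is at most $C\ln n$ if $\delta=3/2$. In both cases $r\le n$. If $\delta<3/2$, the sum is at most $Cr^{1-2\delta/3}=Cr/n$. This proves Theorem~\ref{thm:zero}.

\subsection{Networks of Limited Area}
The superlinear networks above are mostly empty space. The next theorem shows that this is necessary.

\begin{thm}\label{thm:area}
Consider zero-phase networks of at most $n$ nodes in a square of area $A\ge n$.
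\begin{enumerate}
\item For every $\delta>0$, every such network has $C_T\le C\sqrt{An}$.
\item For $0<\delta<3/2$, every such network has
\begin{equation}\label{eq:area}
C_T\le Cn\,(A/n)^{\frac{3-2\delta}{6-2\delta}} .
\end{equation}
\item For $1<\delta<3/2$ and $A\le n^{3/\delta}$, some such network attains \eqref{eq:area} within a constant factor.
\end{enumerate}
The first two statements need no minimum separation.
\end{thm}
\begin{IEEEproof}
If $L>6\sqrt A$, then $H_L=0$. For $L\le6\sqrt A$, at most $CA/L^2$ squares $Q$ have $N_Q>0$. Since $\psi(x)\le\sqrt x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:b3}
b_L\le L^{1-\delta/3}\sum_Q\sqrt{N_Q}\le C\sqrt{An}\,L^{-\delta/3}.
\end{equation}
Apply \eqref{eq:sweep} and Lemma~\ref{lem:scale} to the scales $L\le 6\sqrt A$. Using \eqref{eq:b2} for $L\le1$ and \eqref{eq:b3} for $L>1$ proves the first statement.

For the second, let $L_*=(A/n)^{3/(6-2\delta)}$. Use \eqref{eq:b1} for $L\le L_*$ and \eqref{eq:b3} for $L>L_*$. Each geometric sum is at most $CnL_*^{1-2\delta/3}$, which is \eqref{eq:area}.

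For the third, let $m_*=L_*^{2\delta/3}$. Then $A/L_*^2=n/m_*$, and this number is at least one because $A\le n^{3/\delta}$. If $m_*<64$, the right side of \eqref{eq:area} is at most $Cn$, and a square grid suffices by Lemma~\ref{lem:link}. Otherwise, let $m$ be the largest power of four not exceeding $m_*/64$, and let $k=\lfloor\sqrt{n/m_*}\rfloor$. Use \eqref{eq:ach} with $\mathcal A=\{0,\dots,2k-1\}^2$. The network has $4k^2m\le n$ nodes. Its side is at most $4k\lceil m^{3/(2\delta)}\rceil\le kL_*\le\sqrt A$. Its transport capacity is at least $c(n/m_*)L_*=cnL_*^{1-2\delta/3}$.
\end{IEEEproof}

\subsection{Performance Comparison}
Theorem~\ref{thm:zero} lowers the planar condition for linear scaling from the $\delta>5/2$ of \cite{xk06} to $\delta>3/2$, and shows that it cannot be lowered further. Superlinear growth, obtained in \cite{xk04} for $\delta<1$, persists up to $3/2$. The scheme of \cite{xk04} transmits coherently, but each node decodes alone. Adding the observations of a group turns the gain $m^2$ into $m^3$, and the exponent $1/\delta$ into $3/(2\delta)$.

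Theorem~\ref{thm:area} also covers the random planar networks of \cite{olp07}. Place $n$ nodes independently and uniformly in a square of area $n$, and pair them independently of their positions. With probability tending to one, the source-destination distances add up to at least $cn^{3/2}$. A rate common to all pairs is then at most $C/\sqrt n$, with no extra power of $n$ or logarithm. This is the order that multi-hop attains for $\delta>1$ \cite{fdtt07}.

\section{Networks with Arbitrary Phases}\label{sec:arb}
Phases can raise the rank of the channel between two distant regions. Many myopic antennas can then work in parallel.

\begin{thm}\label{thm:arb}
Let $\delta>1/2$, $d\in\{1,2\}$, and
\begin{equation}
\beta_*=\begin{cases}
3/(2\delta),&\delta\le1,\\
3/2-(\delta-1)/d,&1\le\delta\le1+d/2,\\
1,&\delta\ge1+d/2 .
\end{cases}
\end{equation}
Then
\begin{equation}
c\,n^{\beta_*}/\Lambda\le T_d^*(n)\le C\,n^{\beta_*},
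\end{equation}
except that the upper bound has an extra factor $\ln n$ at $\delta=1$ and at $\delta=1+d/2$. For $\delta\ge1+d/2$ the factor $\Lambda$ can be dropped.
\end{thm}

\subsection{Achievable Rates}
Outside the range $1<\delta<1+d/2$ we have $\beta_*=\beta_0$, and Theorem~\ref{thm:zero} gives the lower bound. Assume that $\delta$ is inside this range, so that $2\delta>d$, and that $n$ is large.

\subsubsection{Channel setup}
Let $M$ be the largest power of two with $3M^d\le n$, and put $N=M^d$. Fill three consecutive cubes of side $M$ in $\Z^d$ with nodes. All distances are at most $4M$. Let $m$ be the smallest group size with
\begin{equation}\label{eq:m}
m\sqrt N\ge(4M)^\delta .
\end{equation}
Then $m\asymp M^{\delta-d/2}$, and $m\le N$ for large $M$ because $\delta-d/2<1$. Split each cube into $k=N/m$ groups, numbered in the same way in all three cubes.

Since $k$ is a power of two, there is a symmetric $k\times k$ matrix $W$ with entries $\pm1$ and $W^2=kI$, the Sylvester--Hadamard matrix. Put $U=W/\sqrt k$. For $i$ in group $a$ of one cube and $j$ in group $b$ of an adjacent cube, choose $\theta_{ij}$ so that
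\begin{equation}
\operatorname{Re}h_{ji}=\frac{W_{ba}}{m\sqrt N}=m^{-3/2}U_{ba}.
\end{equation}
This is possible because, by \eqref{eq:m}, the right side has modulus at most $\rho_{ij}^{-\delta}$. The remaining phases are arbitrary.

\subsubsection{Encoding and decoding}
The corner of group $a$ in the first cube is a source. Its destination is the corresponding node of the third cube, at distance $2M$. The second hop will undo the mixing of the first, a form of interference neutralization \cite{rw07}.

Each source shares $u_a$ with its group, and in the first beam slot all nodes of that group send it. A node $j$ in group $b$ of the middle cube observes
\[
y_j=\operatorname{Re}Y_j=m^{-1/2}(Uu)_b+\operatorname{Re}Z_j .
\]
Since $\E(Uu)_b^2=1$, condition \eqref{eq:V} holds with $V=2$. By Lemma~\ref{lem:sum}, the group learns $v_b=(Uu)_b+\xi_b$. Given $u$, the $\xi_b$ are independent, with mean zero and variance at most $3/2$.

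In the second beam slot, all nodes of middle group $b$ send $v_b$, whose second moment is at most $5/2$. A node $j$ in group $a$ of the third cube observes
\[
y_j=m^{-1/2}(Uv)_a+\operatorname{Re}Z_j,\qquad (Uv)_a=u_a+(U\xi)_a .
\]
Here $\E(Uv)_a^2\le5/2$, so \eqref{eq:V} holds with $V=7/2$. A second use of Lemma~\ref{lem:sum} gives $w_a$ with $\E u_aw_a=1$ and $\E w_a^2\le4$. By Lemma~\ref{lem:round},
\begin{equation}
C_T\ge c\,kM/\Lambda\asymp M^{3d/2-\delta+1}/\Lambda\asymp n^{3/2-(\delta-1)/d}/\Lambda .
\end{equation}

\subsection{Upper Bounds}
Since $\ln(1+\sigma^2)\le\sigma$ for $\sigma\ge0$, the quantity $\Phi(B)$ is at most the sum of the singular values of $B$. That sum is a norm. Writing a product as a sum of columns times rows, we obtain
\begin{equation}\label{eq:nuc}
\Phi(\bar H^{e,\tau}F)\le\sqrt P\sum_i\big\|\text{column $i$ of }\bar H^{e,\tau}\big\| .
\end{equation}
Let $s=\tau-\langle e,z_i\rangle$ and $\bar s=\max\{1,s\}$. Column $i$ of $H^{e,\tau}$ vanishes unless $s>0$, and it involves only nodes with $\rho_{ij}\ge\bar s$. Its norm is therefore at most $\sqrt n\,\bar s^{-\delta}$. By the minimum separation, a ball of radius $x\ge1$ holds at most $Cx^d$ nodes. Summing over dyadic shells shows that the norm is also at most $C\bar s^{\,d/2-\delta}$ when $2\delta>d$.

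For $\delta\le1$, let $\bar H$ keep the entries of $H$ with $\rho_{ij}<r$. By \eqref{eq:near} and \eqref{eq:nuc},
\[
C_T\le Cr+Cn^{3/2}\int_0^r\bar s^{-\delta}\,ds .
\]
As $r^\delta=n^{3/2}$, this is at most $Cr$ for $\delta<1$, and at most $Cn^{3/2}\ln n$ for $\delta=1$.

For $\delta>1$, take $\bar H=H$ and use \eqref{eq:sweep}:
\[
C_T\le Cn\int_0^{n^{1/d}}\bar s^{\,d/2-\delta}\,ds+Cn^{3/2}\int_{n^{1/d}}^\infty s^{-\delta}\,ds .
\]
The second term is at most $Cn^{3/2-(\delta-1)/d}$. The first has the same order if $\delta<1+d/2$, order $n\ln n$ if $\delta=1+d/2$, and order $n$ if $\delta>1+d/2$. This proves Theorem~\ref{thm:arb}.

\subsection{Performance Comparison}
On the line, Theorem~\ref{thm:arb} shows that the threshold $3/2$ in \cite{xk06} is optimal. In the plane, the optimal threshold is $2$ in place of $5/2$.

The planar construction is a regular grid, so it isolates the effect of the phases. For $1<\delta<2$, this grid has transport capacity of order $n$ with zero phases, by Theorem~\ref{thm:area} and Lemma~\ref{lem:link}. With the best phases the order is $n^{2-\delta/2}$. The exponent $\max\{1,5/2-\delta\}$ for random phases and placements \cite{olt07} lies between the two. Our phases are designed. They establish the limit of any bound that holds for all phases, and are not meant as a model of typical propagation.

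\section{Conclusion}\label{sec:con}
We determined the growth exponent of transport capacity under a per-node power constraint for every $\delta>1/2$, on the line and in the plane, with zero or arbitrary phases. Except for $\delta\le1$ in the plane, where amplify-forward suffices, the optimal exponent is attained by myopic decode-forward between neighbors together with at most two long hops.

The bounds do not always meet within a constant. A factor $\ln n$ remains in the superlinear range on the line, at $\delta=3/2$ for zero phases, and at $\delta\in\{1,1+d/2\}$ for arbitrary phases. The results concern rates only, and the long hops assume that the nodes are synchronized.

\appendices

\section{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

\subsection{Quantization}
To \emph{round} a real number $x$, replace it by $\lfloor x+\upsilon\rfloor$, where $\upsilon$ is a fresh uniform variable on $[0,1)$. The result has mean $x$ and variance at most $1/4$.

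Each node rounds $y_j$ to an integer $\hat y_j$. One node of the group $G$ obtains $\sum_{j\in G}\hat y_j$ exactly, as described below. It divides by $\sqrt m$, rounds again to get $v_G$, and sends $v_G$ along a spanning tree. The conditional mean of $v_G$ is as stated, and its conditional variance is at most $1/4+1/4$. Different groups round independently.

An integer $x$ is sent with a prefix code of length at most $2\log_2(1+|x|)+2$. By \eqref{eq:V}, the sum of the $\hat y_j$ over $J\subseteq G$ has second moment at most $(V+1)|J|$. By Jensen's inequality its expected length is at most $C_V\ln(2|J|)$. In the same way, the expected length of $v_G$ is at most $C_V$.

\subsection{Summation on the Line}
Each node adds $\hat y_j$ to the sum received from its left neighbor and passes the result to the right. A link carries one partial sum, of expected length at most $C_V\ln(2m)$.

\subsection{Summation in the Plane}
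Identify $G$ with $\{0,\dots,\ell-1\}^2$. Draw a point $o=(o_1,o_2)$ uniformly from $G$, independently of the data and known to the group. The \emph{collector} of a dyadic square of side $2^p$ is its unique node congruent to $o$ modulo $2^p$.

For $p=1,\dots,\log_2\ell$ in turn, the collector of each square of side $2^p$ gathers the sums of its four subsquares. It is itself the collector of one of them. The other three collectors send their sums first along a row and then along a column. These routes stay inside the square. They use only rows congruent to $o_2$ and columns congruent to $o_1$ modulo $2^{p-1}$.

A given link is thus used at level $p$ with probability at most $2^{1-p}$, and then by at most three sums of $4^{p-1}$ terms each. The values of the sums do not depend on $o$. The expected load of the link is at most
\[
\sum_{p\ge1}3\cdot2^{1-p}\,C_V\ln(2\cdot4^{p-1}),
\]
which is finite and does not depend on $m$. \hfill$\blacksquare$

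\section{Proof of Lemma~\ref{lem:round}}\label{app:round}
Let a round have $D$ steps. We run $B$ batches of $K$ rounds each over $B+D$ blocks, pipelined as in \cite{om08}. Fix $B\ge D$ and let $K\to\infty$, with the network fixed.

\subsection{Codebook Generation}
Each source has an independent codebook of words of length $BK$, with i.i.d.\ uniform signs. Each link has a fresh codebook as in Lemma~\ref{lem:link} for every block. The rounding variables and the points $o$ are drawn in advance, independently for each round, as part of the random code.

\subsection{Encoding}
The $t$-th letter of a source's codeword is its sign in round $t$. Step $s$ of all rounds in batch $b$ is performed in block $b+s-1$. Each step thus depends only on earlier blocks, and a block contains each step for at most one batch.

A block has $\lceil C_1\Lambda K\rceil$ channel uses. At most $4K$ of them serve as beam slots, one use for each, and the links are silent during these. The rest are used for the links. Choose $C_1$, depending only on $C_0,d,\delta,P$, so large that $5C_0\le C_1P/4$ and, if links are used, each link can carry $2C_0\Lambda K$ bits per block. If a link overflows, an error is declared. If a node is about to exceed its energy budget, it falls silent and an error is declared.

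\subsection{Decoding and Probability of Error Analysis}
First suppose that links never fail or overflow and that no node falls silent. Under the random code the rounds are then i.i.d. By the law of large numbers, with probability tending to one, in every block each link has at most $2C_0\Lambda K$ bits to carry and each node spends energy at most $5C_0K$ in beam slots. Likewise, the link codewords have power at most $3P/4$. On these events no overflow or energy violation occurs.

The data sent in a block are independent of that block's link codebooks, so Lemma~\ref{lem:link} applies to each block. The actual system therefore agrees with the ideal one with probability tending to one.

In the ideal system, the destination of $a$ sees a memoryless channel from $u_a$ to $w_a$, in which the other sources act as noise. It can decode at any rate below $I(u_a;w_a)$ per round. By Pinsker's inequality, the Cauchy--Schwarz inequality, and \eqref{eq:corr},
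\[
I(u_a;w_a)\ge\tfrac12\E\big[(\E[u_a|w_a])^2\big]\ge\frac{(\E u_aw_a)^2}{2\,\E w_a^2}\ge\frac1{2C_0}.
\]
The number of rounds per channel use tends to $B/((B+D)C_1\Lambda)\ge1/(2C_1\Lambda)$. The error probability, averaged over the random code, tends to zero. Hence a deterministic code with the same property exists. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}

\subsection{A Subadditive Bound}
Let $f(\sigma)=\psi(\sigma^{2/3})=\min\{\sigma^{2/3},\sigma^{2q/3}\}$. Let $\Psi(B)$ be the sum of $f$ over the singular values of $B$. For $0<p\le1$ we have $\ln(1+x)\le p^{-1}\ln(1+x^p)\le x^p/p$. Taking $p=1/3$ and $p=q/3$ gives
\begin{equation}\label{eq:PhiPsi}
\Phi(B)\le(3/q)\,\Psi(B).
\end{equation}
Rotfel'd's inequality \cite[Section IV.2]{bhatia} states that the sum of a concave function $[0,\infty)\to[0,\infty)$, vanishing at zero, over the singular values is subadditive. So $\Psi(B_1+B_2)\le\Psi(B_1)+\Psi(B_2)$. By continuity this extends to convergent series. We also have
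\begin{equation}\label{eq:hom}
f(t\sigma)\le\big(t^{2/3}+t^{2q/3}\big)f(\sigma),\qquad t\ge0 .
\end{equation}

\subsection{One Cube}
Let $H_{L,Q}$ keep the columns $i$ of $H_L$ with $z_i\in Q$. Its nonzero rows have $z_j\in Q^+$. For $z_i\in Q$ and $z_j\in Q^+$, the point $(z_j-z_i)/L$ lies in $[-2,2]^d$. The function $g$ is smooth and supported in the interior of that cube. There it equals its Fourier series,
\[
g(z)=\sum_{\omega\in\Z^d}\hat g_\omega\exp\big(\mathrm{i}\pi\langle\omega,z\rangle/2\big),
\]
and $|\hat g_\omega|$ decays faster than any power of $|\omega|$.

Each exponential factors into a function of $z_j$ times a function of $z_i$. The cut restricts rows and columns separately. Hence
\[
H_{L,Q}^{e,\tau}=L^{-\delta}\sum_\omega\hat g_\omega\,x_\omega y_\omega^*,
\]
where the vectors $x_\omega$ and $y_\omega$ each have at most $N_Q$ nonzero entries, all of modulus one. The matrix $x_\omega y_\omega^*F$ has rank at most one, and its norm is
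\[
\|x_\omega\|\,\|y_\omega^*F\|\le\sqrt{N_Q}\cdot N_Q\sqrt P .
\]
By subadditivity, \eqref{eq:hom}, and the decay of $\hat g_\omega$,
\begin{equation}\label{eq:cube}
\Psi\big(H_{L,Q}^{e,\tau}F\big)\le\sum_\omega f\big(\sqrt P\,|\hat g_\omega|\,N_Q^{3/2}L^{-\delta}\big)\le Cf\big(N_Q^{3/2}L^{-\delta}\big)=C\psi\big(N_QL^{-2\delta/3}\big).
\end{equation}

\subsection{Summing over Cubes and Scales}
The matrix $H_{L,Q}^{e,\tau}$ is zero unless the cut separates two points of $Q^+$. This confines $\tau$ to an interval of length $3L$. Since $\bar H=\sum_{L\in\mathcal L}\sum_QH_{L,Q}$, subadditivity together with \eqref{eq:PhiPsi} and \eqref{eq:cube} gives
\[
\int\Phi(\bar H^{e,\tau}F)\,d\tau\le C\sum_{L\in\mathcal L}\sum_Q3L\,\psi\big(N_QL^{-2\delta/3}\big)\le C\sum_{L\in\mathcal L}b_L .
\]
This proves Lemma~\ref{lem:scale}. \hfill$\blacksquare$

\end{document}
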